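\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usetikzlibrary{arrows,automata}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\DP}{\ensuremath{\mathrm{DP}}}
\newcommand{\FPNPlog}{\ensuremath{\mathrm{FP}^{\mathrm{NP}[\log]}}}
\newcommand{\ShortRW}{\textsc{short-reset-word}}
\newcommand{\ShortestRW}{\textsc{shortest-reset-word}}
\newcommand{\SATUNSAT}{\textsc{sat-unsat}}
\newcommand{\MAXSATSIZE}{\textsc{max-sat-size}}

\title{The Complexity of Shortest Reset Words:\\ A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Olschewski and Ummels proved that it is \DP-complete to decide whether the
shortest reset words of a finite automaton have a given length, even over two
letters. We give a simpler proof. Our automaton is a union of paths that end
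in a common sink, and its correctness is a single equivalence. The same
equivalence yields their second theorem, that computing this length is
\FPNPlog-complete, which previously required a separate and more involved
construction.
\end{abstract}

\section{Introduction}

A \emph{reset word} for a deterministic finite automaton is an input word
after which the state of the automaton no longer depends on the state in which
it started. Automata that have such a word are called \emph{synchronising}.
They have been studied since the work of \v{C}ern\'y~\cite{Cerny64}, largely
because of the conjecture that $n$~states always allow a reset word of length
$(n-1)^2$; see \cite{Volkov08,Volkov22} for background and applications.

Eppstein~\cite{Eppstein90} proved that it is \NP-complete to decide whether a
reset word of a given length exists. Volkov~\cite{Volkov08} asked how hard it
is to decide whether a given length is the \emph{least} possible one.
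Olschewski and Ummels~\cite{OU10} showed that this problem is \DP-complete,
and that computing the least length is \FPNPlog-complete.\footnote{They report
an earlier, unpublished proof of \DP-completeness over five letters, due to
Gawrychowski.} Both of their results hold over a binary alphabet. (With an
unbounded alphabet, reset words can encode set covers directly~\cite{GH11}.)
Their reductions were later reused for planar automata by Montoya and
Nolasco~\cite{MN16}.

The \DP-hardness proof in~\cite{OU10} starts from Eppstein's idea of turning
each clause into a path, which a run leaves as soon as it reads a satisfying
literal. It treats two formulae at once by charging a delay of two steps for a
falsified clause of one formula, and of one step for a falsified clause of the
other. We keep both of these ideas. The difficulty they create is that a run
may start in the middle of a path, and then it reads a shifted assignment.
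Olschewski and Ummels deal with this by placing in front of every path a gadget
with self-loops that waits for the factor~$01$. Their lower bounds then have to
locate the place in a reset word where the assignment begins.

Our observation is that the runs need not be aligned at all. If every bit of
the assignment is written twice, then a run that is one step ahead reads the
same assignment, and a run that is further ahead reaches the end of its path in
time anyway. The gadget therefore disappears, and the assignment can be read
off fixed positions of any short reset word.

Writing every bit $m$~times handles $m$~formulae by the same argument, and this
gives \FPNPlog-hardness in a few lines. The proof of that result
in~\cite{OU10} uses a second automaton, with a third letter, long delay paths
and a pattern-matching gadget for each clause. It also needs a normal form for
shortest reset words and a final encoding into two letters. None of this is
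required here. As a by-product, both lower bounds hold for automata whose only
cycles are the loops at a sink.

\section{Preliminaries}

A deterministic finite automaton (DFA) $\A=\langle Q,\Sigma,\delta\rangle$ has
a finite set~$Q$ of states, a finite nonempty alphabet~$\Sigma$ and a total
transition function $\delta\colon Q\times\Sigma\to Q$, which acts on words in
the usual way. A word is a \emph{reset word} if it takes all states to one
state. Appending letters to a reset word gives a reset word. A \emph{sink} is
a state fixed by every letter; if $\A$ has a sink~$s$, then the reset words are
the words that take every state to~$s$.

It is well known that a synchronising DFA has a reset word of length less
than~$|Q|^3$. Indeed, a shortest word that merges two given states never visits
a pair of states twice, so it has length less than~$|Q|^2$, and at most
$|Q|-1$ such words in succession merge all states.

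We write truth values as $0$ and~$1$. \emph{Setting $X$ to~$a$ satisfies} a
clause~$C$ if either $a=1$ and $X\in C$, or $a=0$ and $\neg X\in C$. We use the
Cook--Levin theorem: every language in \NP\ reduces in polynomial time to
satisfiability of formulae in conjunctive normal form (CNF). The other
complexity classes are recalled where they are needed.

\section{Decision Problems}

We name the two problems as in~\cite{OU10}. Both take as input a DFA~$\A$ and
an integer~$k$, which may be written in binary.

\begin{quote}
\ShortRW: Does $\A$ have a reset word of length~$k$?
\end{quote}
\begin{quote}
\ShortestRW: Is $k$ the least length of a reset word for~$\A$?
\end{quote}

The first problem is in \NP, since it is enough to guess and check a word of
length $\min\{k,|Q|^3\}$. The class \DP\ consists of the differences
$L_1\setminus L_2$ of two languages in~\NP. Applying the Cook--Levin theorem
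to $L_1$ and to~$L_2$ shows that the following problem, \SATUNSAT, is
\DP-hard~\cite{PY84}: given CNF formulae $\varphi$ and~$\psi$, is $\varphi$
satisfiable and $\psi$ unsatisfiable?

\begin{theorem}\label{thm:dp}
\ShortestRW\ is \DP-complete, even for synchronising automata over the
alphabet~$\{0,1\}$.
\end{theorem}

\begin{proof}
The least length of a reset word is~$k$ if and only if there is a reset word
of length~$k$ and none of length $k-1$. So the problem is in~\DP.

For hardness, given CNF formulae $\varphi_1,\dots,\varphi_m$, we construct in
polynomial time a DFA~$\A$ over $\{0,1\}$ and a positive integer~$N$ such that,
for every $c\in\{0,\dots,m\}$,
\begin{equation}\tag{$*$}\label{eq:main}
\text{$\A$ has a reset word of length $N+c$}
\iff
\text{$\varphi_d$ is satisfiable for all $d>c$.}
\end{equation}
The case $c=m$ says that $\A$ is synchronising. To reduce from \SATUNSAT, take
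$m=2$ and $(\varphi_1,\varphi_2)=(\psi,\varphi)$. There is then a reset word of
length $N+1$ precisely if $\varphi$ is satisfiable, and one of length~$N$
precisely if both formulae are. Hence the least length is $N+1$ if and only if
$\varphi$ is satisfiable and $\psi$ is not.

To construct~$\A$, rename the variables so that no two formulae share one and
all of them are among $X_m,X_{2m},\dots,X_{nm}$, where $n\geq1$. Let $N=nm$.
The automaton has a sink~$s$ and, for each~$d$ and each clause~$C$
of~$\varphi_d$, a separate path of states $(C,t)$ with $0\leq t<N+d$. Its
transitions are
\[
\delta((C,t),a)=
\begin{cases}
s & \text{if $t+1=N+d$, or setting $X_{t+1}$ to $a$ satisfies $C$,}\\
(C,t+1) & \text{otherwise;}
\end{cases}
\]
see Figure~\ref{fig:paths}. A run advances one state per letter until it enters
the sink. So a word $w=w_1w_2\cdots w_{N+c}$ takes $(C,t)$ to~$s$ if and only
if
\begin{itemize}
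\item[(i)] $t+c\geq d$, so that $w$ is long enough to run off the end of the
path, or
\item[(ii)] for some position~$i$ of~$w$, setting $X_{t+i}$ to~$w_i$
satisfies~$C$.
\end{itemize}
We now verify \eqref{eq:main}.

($\Rightarrow$) Let $w$ be a reset word of length $N+c$, and let $C$ be a
clause of~$\varphi_d$ with $d>c$. For the state $(C,0)$, condition~(i) fails,
so (ii) holds. Thus the assignment $X_i\mapsto w_i$ satisfies every such
clause.

($\Leftarrow$) As the formulae share no variables, a single assignment
$X_{jm}\mapsto a_j$ satisfies all~$\varphi_d$ with $d>c$. Repeat each of its
bits $m$~times, and let
\[
w=a_1^m\,a_2^m\cdots a_n^m\,0^c .
\]
Consider a state $(C,t)$, with $C$ a clause of~$\varphi_d$, for which (i)
fails. Then $t+c<d\leq m$, so $d>c$ and $t<m$. Since $d>c$, there is a~$j$ such
that setting $X_{jm}$ to~$a_j$ satisfies~$C$. Since $t<m$, the position
$i=jm-t$ lies in the $j$th block of~$w$, so $w_i=a_j$ and (ii) holds. Hence $w$
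takes every state to~$s$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[auto,>=stealth',shorten >=1pt,x=2.1cm,y=1.8cm,
  every state/.style={minimum size=2.4em,inner sep=0pt},
  every node/.style={font=\scriptsize}]
\foreach \i in {0,...,5} {\node[state] (c\i) at (\i,1) {$C,\i$};}
\foreach \i in {0,...,4} {\node[state] (d\i) at (\i,-1) {$D,\i$};}
\node[state] (s) at (5,-0.2) {$s$};
\path[->]
  (c0) edge node {$0,1$} (c1)
  (c1) edge node {$0$} (c2)
  (c2) edge node {$0,1$} (c3)
  (c3) edge node {$0,1$} (c4)
  (c4) edge node {$0,1$} (c5)
  (c5) edge node {$0,1$} (s)
  (c1) edge[out=-50,in=165] node[swap,near start] {$1$} (s)
  (d0) edge node[swap] {$0,1$} (d1)
  (d1) edge node[swap] {$0,1$} (d2)
  (d2) edge node[swap] {$0,1$} (d3)
  (d3) edge node[swap] {$1$} (d4)
  (d4) edge node[swap] {$0,1$} (s)
  (d3) edge[out=50,in=190] node[near start] {$0$} (s)
  (s) edge[loop right] node {$0,1$} (s);
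\end{tikzpicture}
\caption{\label{fig:paths}The automaton for $m=2$ and $N=4$, where $\varphi_2$
is the clause $C=X_2$ and $\varphi_1$ is the clause $D=\neg X_4$. The word
$1100$ is a reset word.}
\end{figure}

\begin{remark}
The spacing of the variables is needed. Suppose that we numbered them
consecutively, with $N$ their number, and that $\varphi_2=X_1\wedge\neg X_2$.
A reset word of length~$N$ would have to begin with~$10$. But the run from
$(\neg X_2,1)$ would then read $1$ as the value of~$X_2$, and it would need
$N+1$ letters to reach the sink.
\end{remark}

\section{Search Problems}

The class \FPNPlog\ contains the problems whose solutions can be computed in
polynomial time with logarithmically many queries to an \NP\ oracle. A
reduction between such problems consists of two polynomial-time maps. The first
transforms the instance, and the second recovers a solution from the original
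instance and a solution of the new one. Like~\cite{OU10}, we start from
Krentel's theorem~\cite{Krentel88} that \MAXSATSIZE\ is \FPNPlog-complete under
these reductions. This problem asks for the largest number of clauses of a
given CNF formula that one assignment can satisfy.

\begin{theorem}\label{thm:fp}
Computing the least length of a reset word is \FPNPlog-complete, even for
synchronising automata over the alphabet~$\{0,1\}$.
\end{theorem}

\begin{proof}
One query to \ShortRW\ with $k=|Q|^3$ tells whether the automaton is
synchronising. If it is, binary search finds the least length with
$O(\log|Q|)$ further queries.

For hardness, let $\varphi$ be a CNF formula with $m\geq1$ clauses, and let $u$
be the least number of clauses that an assignment falsifies. We have to compute
$m-u$. The condition $u<d$ is an \NP\ property of the pair $(\varphi,d)$. By
the Cook--Levin theorem, we can therefore compute in polynomial time CNF
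formulae $\varphi_1,\dots,\varphi_m$ such that $\varphi_d$ is satisfiable if
and only if $u<d$. Construct $\A$ and~$N$ from these formulae as in the proof
of Theorem~\ref{thm:dp}, and let $l$ be the least length of a reset word
for~$\A$. Then \eqref{eq:main} says that, for all $c\in\{0,\dots,m\}$,
\[
l\leq N+c\iff u\leq c .
\]
As $0\leq u\leq m$, it follows that $u=\max\{0,l-N\}$.
\end{proof}

A shortest reset word reveals its own length, so computing such a word is
\FPNPlog-hard for the same automata.

\section{Conclusion}

The two completeness theorems of Olschewski and Ummels on the length of
shortest reset words both follow from the equivalence~\eqref{eq:main}. It holds
for Eppstein's clause paths once the paths are given different lengths and the
variables are spaced $m$~positions apart. Every transition of the resulting
automaton either moves forward on a path or enters the sink. Both problems thus
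keep their full complexity for binary automata in which every word of length
$|Q|-1$ is a reset word.

\end{document}
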